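\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Fpbar{\overline{\FF}_p}
\def\Kbar{\overline{K}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Algebraic Independence of Generalized $p$-adic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all algebraic relations among the generalized $p$-adic series
obtained by substituting $p$ for $t$ in series algebraic over $\Fpbar((t))$.
This follows from a theorem of Lindemann--Weierstrass type for the multiple
sums $\sum \alpha_1^{1/p^{j_1}} \cdots \alpha_r^{1/p^{j_r}}$ at algebraic
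arguments. These sums satisfy only the relations forced by their functional
equations, both over $\QQ_p$ and over the completion of any $p$-adic Lie
extension.
\end{abstract}

\section{Introduction}

Kedlaya \cite{ked2, ked3} located the field $\CC_p$ inside Poonen's field of
generalized $p$-adic series. It is the closure of the set of series
$\sum [x_i] p^i$ for which $\sum x_i t^i$ is algebraic over $\Fpbar((t))$.
Following Wang and Yuan, we call these series \emph{shadows}. Since the
description passes through a completion, it does not say which polynomial
equations the shadows satisfy. For a single shadow this was recently settled
by Wang and Yuan \cite{wy3}: it is transcendental unless it is a Laurent
series in some root of $p$.

Here we determine the relations among any number of shadows. The basic
examples are the multiple sums
\[
\sum_{0 < j_1 < \cdots < j_r} p^{-a_1/p^{j_1} - \cdots - a_r/p^{j_r}},
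\]
where the $a_i$ are positive integers prime to $p$. We show that these numbers
are linearly independent over $\QQ_p$, and that those for which
$a_1 \cdots a_r$ is a Lyndon word are algebraically independent. Every shadow
is an explicit polynomial in sums of this kind, so that $\CC_p$ is the
completion of a polynomial ring containing all shadows
(Theorem~\ref{thm:shadow}).

The main result, Theorem~\ref{thm:main}, is stronger in two respects. First,
the powers $p^{-a_i}$ may be replaced by several unrelated algebraic numbers of
negative valuation. For instance, the sums
\[
\sum_{j=1}^\infty (n/p)^{1/p^j} \qquad (n \geq 1,\ p \nmid n),
\]
interpreted as in Section~\ref{sec:sums}, are algebraically independent over
$\QQ_p$. Second, the independence holds over the completion of every $p$-adic
Lie extension, and thus over the Hodge--Tate periods of any Galois
representation. It follows that all relations among multiple sums come from
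their functional equations (Theorem~\ref{thm:lift}).

The method is to lift the sums to Witt vectors, where they solve a triangular
system of Frobenius equations, and to study the action of the Galois group on
the solutions. The lifts are constructed in Section~\ref{sec:sums}. The main
difficulty is to show that the Galois characters attached to sums of length one
remain independent over a $p$-adic Lie extension. This cannot be seen modulo
$p$, and is proved by an analytic argument in Section~\ref{sec:entire}. The
theorems are stated and proved in Section~\ref{sec:main}.

\section{Multiple sums} \label{sec:sums}

We begin with some background. Expansions in rational powers of $p$ were
introduced by Lampert \cite{lamp} and Poonen \cite{poonen}. Kedlaya described
the series algebraic over $k((t))$ in \cite{ked1}, and the completed algebraic
closure in mixed characteristic in \cite{ked2}. Both papers should be read with
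the corrections in \cite{ked3}. Wang and Yuan proved the transcendence of
$\sum p^{-1/p^j}$ in \cite{wy1} and treated series with sparse support in
\cite{wy2}. In \cite{wy3} they determined the possible order types of the
support of an algebraic number, and deduced the result on shadows quoted above.
Their method is a combinatorial analysis of supports, and their theorems
concern one number at a time.

As formal series, multiple sums occur in the work of Faverjon and Roques on
Mahler equations \cite{fr}. Our theorems are analogues over $\QQ_p$ of the
lifting and purity theorems of Mahler's method, for which see \cite{af}, but
the proofs involve no diophantine approximation.

We now fix notation. Let $k$ be an algebraically closed field of characteristic
$p$, and put $K = W(k)[1/p]$. Let $H = W(k)((p^\QQ))$ be the field of
generalized $p$-adic series, with valuation $v$ normalized by $v(p)=1$. It is
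complete and algebraically closed \cite{poonen}. Let $\Kbar$ be the algebraic
closure of $K$ in $H$, and $C$ the closure of $\Kbar$. For
$K \subseteq L \subseteq \Kbar$, write $G_L = \Gal(\Kbar/L)$. By a
\emph{Lie extension} we mean a Galois extension $E \subseteq \Kbar$ of a finite
extension of $K$ whose Galois group is a $p$-adic Lie group. We write
$\widehat{E}$ for its closure in $C$. Finite extensions of $K$ are Lie
extensions, and the compositum of two Lie extensions is a Lie extension.

Let $C^\flat = \varprojlim_{x \mapsto x^p} C$ be the tilt of $C$. It is an
algebraically closed field of characteristic $p$ with an action of $G_K$. We
write $x^\sharp$ for the initial term of $x$, put $v(x) = v(x^\sharp)$, and let
$\OO$ be the valuation ring. Thus an element $\lambda \in C^\flat$ is a number
$\lambda^\sharp$ together with a compatible system of $p$-power roots. The tilt
of $H$ is $k((t^\QQ))$, with $(t^i)^\sharp = p^i$, so
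$C^\flat \subseteq k((t^\QQ))$. Put
\[
A = W(\OO)[1/[t]] = \Big\{ \sum_{i \geq 0} p^i [x_i] \in W(C^\flat) :
\inf_i v(x_i) > -\infty \Big\}.
\]
This ring carries the Frobenius automorphism $\ph$, which commutes with $G_K$.
There is a $G_K$-equivariant homomorphism $\theta: A[1/p] \to C$ given by
$\sum p^i [x_i] \mapsto \sum p^i x_i^\sharp$. As in \cite[Section~4]{ked2}, we
regard $W(k)((t^\QQ))$ as a subring of $W(k((t^\QQ)))$, with $t^i = [t^i]$. On
such series, $\theta$ is the substitution of $p$ for $t$.

\begin{lemma} \label{lem:solve}
Let $a \geq 0$ be rational. For $y \in [t^{-a}]W(\OO)$, the equation
$\ph(x) - x = y$ has a solution in $[t^{-a}]W(\OO)$. Any two solutions in
$W(k((t^\QQ)))$ differ by an element of $\ZZ_p$.
\end{lemma}
\begin{proof}
The module $[t^{-a}]W(\OO)$ is $p$-adically complete and stable under
$\ph^{-1}$, and its reduction modulo $p$ is $t^{-a}\OO$. The map $1 - \ph^{-1}$
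is surjective on this reduction because $C^\flat$ is algebraically closed. It
is therefore surjective on the module, and we may solve
$x - \ph^{-1}(x) = \ph^{-1}(y)$. The second assertion holds because the Witt
vectors fixed by $\ph$ are those in $W(\FF_p)$.
\end{proof}

A \emph{group of algebraic monomials} is a divisible subgroup $\Lambda$ of
$(C^\flat)^\times$ such that, for each $\lambda \neq 1$ in $\Lambda$, the
number $\lambda^\sharp$ is algebraic over $K$ and is not a Teichm\"uller
element. Such a group is torsion-free, so it is a $\QQ$-vector space written
multiplicatively. The simplest example is $t^\QQ$. More generally, take
elements of $\Kbar^\times$ which are multiplicatively independent modulo
$[k^\times]$, and choose compatible roots of all orders. The monomials in these
with rational exponents form such a group.

Let $\Lambda^-$ be the set of $\lambda \in \Lambda$ with $v(\lambda) < 0$, and
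let $K[\Lambda^-]$ be its span in the group ring. We let $\ph$ act by
$\ph(c\lambda) = \ph(c) \lambda^p$, and map $K[\Lambda^-]$ to $A[1/p]$ by
$\lambda \mapsto [\lambda]$, usually without comment. An \emph{alphabet} is a
totally ordered family $(f_i)_{i \in I}$ in $K[\Lambda^-]$ whose image in
\[
K[\Lambda^-]/(\ph-1)K[\Lambda^-]
\]
is linearly independent over $\QQ_p$. It is \emph{complete} if the image is a
basis. The quotient is a direct sum of copies of $K$, one for each orbit of
$\lambda \mapsto \lambda^p$ on $\Lambda^-$. In particular, monomials in
distinct orbits form an alphabet.

Given an alphabet, a \emph{system of multiple sums} is a family of elements
$S_w \in A[1/p]$, indexed by the words $w$ in $I$, such that
\begin{equation} \label{eq:rec}
S_\emptyset = 1, \qquad \ph(S_{iw}) - S_{iw} = f_i S_w .
\end{equation}
Such systems exist by Lemma~\ref{lem:solve}. We put $s_w = \theta(S_w) \in C$.

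If $\Lambda = t^\QQ$, there is a distinguished system, namely the generalized
power series
\[
S_{i_1 \cdots i_r} = \sum_{0 < j_1 < \cdots < j_r}
\ph^{-j_1}(f_{i_1}) \cdots \ph^{-j_r}(f_{i_r}).
\]
These satisfy (\ref{eq:rec}), and so lie in $A[1/p]$ by Lemma~\ref{lem:solve}.
For the alphabet consisting of the $t^{-a}$ with $a$ a positive integer prime
to $p$, the $s_w$ are the numbers displayed in the introduction.

For general $\Lambda$, the recursion (\ref{eq:rec}) serves as the definition of
these sums. To illustrate, let $\lambda \in \Lambda^-$ and
$\alpha = \lambda^\sharp$, and solve $\ph(S) - S = [\lambda]$ in $A$. Then
\[
\theta(S) = \sum_{j=1}^m \alpha^{1/p^j} + \theta(\ph^{-m} S),
\]
and the remainder has valuation at least $v(\alpha)/p^m$. We denote $\theta(S)$
by $\sum_{j \geq 1} \alpha^{1/p^j}$. Once the roots are chosen, it is well
defined up to addition of an element of $\ZZ_p$.

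Let $R$ be the subring of $A[1/p]$ generated by $K$ and the $[\lambda]$ for
$\lambda \in \Lambda^-$. Let $\MM$ be the smallest subring of $A[1/p]$ which
contains $R$ and which contains $x$ whenever it contains $\ph(x) - x$. Since
$\ph(R) = R$, we have $\ph(\MM) = \MM$. The ring $\MM$ contains the multiple
sums for every alphabet.

Recall that a nonempty word is a \emph{Lyndon word} if it is lexicographically
smaller than each of its proper nonempty suffixes. Radford's theorem says that
the shuffle algebra over $\QQ$ is the polynomial ring on the Lyndon words
\cite[Theorem~6.1]{reut}.

\begin{prop} \label{prop:span}
For a complete alphabet, $\MM$ is spanned over $R$ by the $S_w$. It is
generated as an $R$-algebra by the $S_w$ with $w$ a Lyndon word.
\end{prop}
\begin{proof}
Let $\MM_n$ be the $R$-span of the $S_w$ with $w$ of length at most $n$, and put
$\MM_{-1}=0$. We first show that if $\ph(x) - x \in \MM_n$, then
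$x \in \MM_{n+1}$. It suffices to find one solution of $\ph(x) - x = bS_w$ in
$\MM_{n+1}$, for $b \in R$ and $w$ of length $n$. The alphabet is complete and
$\ph - 1$ is surjective on $K$, so we can write
$b = \sum c_i f_i + \ph(b') - b'$ with $c_i \in \QQ_p$ and $b' \in R$. Then
\[
b S_w = (\ph-1)\Big( \sum c_i S_{iw} + b' S_w \Big) - \ph(b')\,(\ph-1)S_w .
\]
The last term lies in $\MM_{n-1}$, so the claim follows by induction.

Next we show that if $u$ and $w$ have total length $n$, then $S_u S_w$ is
congruent modulo $\MM_{n-1}$ to the sum of the $S_z$ over the shuffles $z$ of
$u$ and $w$. This is clear if one word is empty. Otherwise write $u = iu'$ and
$w = jw'$. Then
\[
(\ph-1)(S_u S_w) = f_i S_{u'} S_w + f_j S_u S_{w'} + f_i f_j S_{u'} S_{w'}.
\]
By induction, the right side is congruent to $(\ph-1)\sum_z S_z$ modulo
$\MM_{n-2}$, and the previous paragraph gives the claim.

Thus $\bigcup \MM_n$ is a ring with the closure property defining $\MM$, and so
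it equals $\MM$. The last assertion follows from Radford's theorem by induction
on length.
\end{proof}

\section{Entire vectors} \label{sec:entire}

The goal of this section is Proposition~\ref{prop:key}, which says that a
nontrivial sum of length one is not defined over any Lie extension. We
differentiate the Galois action, and show that the derivatives have too many
zeros. The use of the logarithm of a Kummer automorphism, divided by
$\log[\eps]$, goes back to the work of Kisin, Caruso and Gao on representations
of finite height \cite{kisin, caruso, gao}. The translation used in
Lemma~\ref{lem:entire} is in the spirit of Berger and Colmez \cite{bc}.

Let $\chi$ be the cyclotomic character. Let
$\eps = (1, \zeta_p, \zeta_{p^2}, \dots) \in C^\flat$ be a compatible system of
primitive roots of unity, and put $\mu = [\eps]-1$. For $r>0$, define
\[
w_r\Big( \sum p^i [x_i] \Big) = \inf_i \{ i + r\, v(x_i) \}
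\]
on $A[1/p]$, and let $B$ be the completion of $A[1/p]$ for the family of all
$w_r$. We use the following standard facts about $B$, for which see \cite{ff}.
\begin{enumerate}
\item[(B1)] Each $w_r$ is a valuation on $B$. For $x \neq 0$, the function
$r \mapsto w_r(x)$ is finite and concave.
\item[(B2)] The actions of $\ph$ and $G_K$ extend continuously to $B$. The
group $G_K$ preserves each $w_r$, and $w_r(\ph x) = w_{pr}(x)$. The elements
fixed by $\ph$ are those of $\QQ_p$.
\item[(B3)] The map $\theta$ extends to $B$, and
$v(\theta(\ph^i x)) \geq w_{p^i}(x)$ for $i \in \ZZ$.
\item[(B4)] The element $\ell = \log[\eps] \in B$ satisfies $\ph(\ell) = p\ell$
and $\sigma(\ell) = \chi(\sigma)\ell$. An element $x \in B$ is divisible by
$\ell$ if and only if $\theta(\ph^i x) = 0$ for all $i \in \ZZ$.
\end{enumerate}
We also use Tate's theorem \cite{tate}: for $L$ finite over $K$ and $n \neq 0$,
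the continuous cohomology groups $H^0(G_L, C(n))$ and $H^1(G_L, C(n))$ vanish.

The element $\mu$ maps to zero in $W(k)$, so all of its Teichm\"uller
coefficients have positive valuation. Hence
\begin{equation} \label{eq:mu}
w_r(\mu) > 0 \text{ for all } r, \qquad \lim_{r \to \infty} w_r(\mu) = \infty .
\end{equation}

Our first two lemmas concern Frobenius equations and do not involve the Galois
group.

\begin{lemma} \label{lem:estimate}
Suppose $x \in A[1/p]$ and $y = \ph(x)-x$ lies in $[t^{-a}]W(\OO)$, where
$a \geq 0$. Then for each $r>0$ there exists $c \in \QQ_p$ with
$w_r(x-c) \geq w_r(y) - ar$.
\end{lemma}
\begin{proof}
We may assume $y \neq 0$. Write $y = \sum p^i [y_i] = y' + y''$, where $y'$ is
the finite sum of the terms with $i < w_r(y)$. These terms have $v(y_i)>0$.
Hence $x' = -\sum_{j \geq 0} \ph^j(y')$ converges in $W(\OO)$, satisfies
$\ph(x') - x' = y'$, and has $w_r(x') \geq w_r(y)$.

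We have $y'' \in p^N [t^{-a}]W(\OO)$ for some $N \geq w_r(y)$. By
Lemma~\ref{lem:solve}, the equation $\ph(x'') - x'' = y''$ has a solution in
the same module, and then $w_r(x'') \geq w_r(y) - ar$. Take $c = x - x' - x''$.
\end{proof}

\begin{lemma} \label{lem:concave}
Let $f = \sum c_i [\lambda_i]$ be a nonempty finite sum, where
$c_i \in K^\times$ and the $v(\lambda_i)$ are distinct elements of
$[-1, -1/p)$. For $n \geq 1$, the equation $p^n \ph(h) - h = f$ has no solution
$h \in B$.
\end{lemma}
\begin{proof}
The affine functions $v(c_i) + r\,v(\lambda_i)$ are distinct. Hence there is an
index $i$ such that $w_r(f) = v(c_i) + r\, v(\lambda_i)$ for all small $r$.
There is also a constant $b$ with $w_r(f) \geq -r-b$ for all $r$.

Suppose $h$ is a solution; it is nonzero. The inequality
\[
w_r(h) \geq \min\{ n + w_{pr}(h),\, -r-b \}
\]
shows that $w_{p^{-j}}(h)$ is bounded below for $j \geq 0$. By concavity,
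$w_r(h)$ has a finite limit as $r \to 0$. For small $r$ we therefore have
$n + w_{pr}(h) > w_r(h)$, which forces $w_r(h) = w_r(f)$. Using concavity
again, we obtain
\[
w_r(h) \leq v(c_i) + r\, v(\lambda_i) \qquad \text{for all } r>0.
\]
On the other hand, $w_{pr}(h) \geq \min\{w_r(h),\, -r-b\} - n$. By induction,
\[
w_{p^j}(h) \geq -p^{j-1} - nj - O(1) \qquad (j \to \infty).
\]
These two bounds are incompatible, because $v(\lambda_i) < -1/p$.
\end{proof}

Now let $L$ be a finite extension of $K$, and let $N$ be the kernel of $\chi$
on $G_L$. For $\lambda \in \Lambda$ with $\lambda^\sharp \in L$, define the
Kummer cocycle $c_\lambda: G_L \to \ZZ_p$ by
$\sigma(\lambda) = \eps^{c_\lambda(\sigma)} \lambda$. It satisfies
\[
c_\lambda(\sigma\sigma') = c_\lambda(\sigma) + \chi(\sigma) c_\lambda(\sigma'),
\]
so its restriction to $N$ is a homomorphism.

\begin{lemma} \label{lem:kummer}
Let $\lambda, \lambda' \in \Lambda^-$ with
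$\lambda^\sharp, \lambda'^\sharp \in L$. Then $c_\lambda$ is nonzero on $N$. If
$\lambda'$ is not a rational power of $\lambda$, there exists $\tau \in N$ with
$c_{\lambda'}(\tau) = 0$ and $c_\lambda(\tau) \neq 0$.
\end{lemma}
\begin{proof}
Let $U$ be the group of principal units of $L$. Kummer theory identifies
$H^1(G_L, \QQ_p(1))$ with $\QQ \otimes (\ZZ_p \times U)$, where the first
factor records the valuation. Restriction to $N$ is injective, since
$H^1(\chi(G_L), \QQ_p(1)) = 0$. As $v(\lambda) \neq 0$, the first assertion
follows.

Suppose $c_\lambda$ and $c_{\lambda'}$ are proportional on $N$. Comparing
valuations shows that the ratio is rational. Thus for some nonzero integers $a$
and $b$, the number $(\lambda^a/\lambda'^b)^\sharp$ has trivial image in
$\ZZ_p \times U$, and so it is a Teichm\"uller element. By the definition of
$\Lambda$, we get $\lambda^a = \lambda'^b$. If this is not the case, the image
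of $(c_\lambda, c_{\lambda'}): N \to \ZZ_p^2$ is therefore open, and it
contains $(p^m, 0)$ for some $m$.
\end{proof}

For $\tau \in N$, we say that $z \in C$ is \emph{$\tau$-entire} if
$v((\tau-1)^m z)/m \to \infty$ as $m \to \infty$.

\begin{lemma} \label{lem:entire}
Let $\lambda \in \Lambda$ with $\lambda^\sharp \in L$, let $\tau \in N$ satisfy
$c_\lambda(\tau) \neq 0$, and let $n \geq 1$. Suppose $z \in C$ is
$\tau$-entire, and $\sigma(z) = \chi(\sigma)^n z$ for all $\sigma \in G_L$
fixing $\lambda$. Then $z=0$.
\end{lemma}
\begin{proof}
Write $c = c_\lambda$. Since $v(m!) \leq m$, the series
\[
\Phi(X) = \sum_{m \geq 0} \binom{X/c(\tau)}{m} (\tau-1)^m z
\]
defines an entire function on $C$. For integers $b \geq 0$ it satisfies
$\Phi(b\,c(\tau)) = \tau^b(z)$.

Let $G'$ be the open subgroup of $G_L$ on which $c$ takes values in
$c(\tau)\ZZ_p$. Each $\sigma \in G'$ can be written as $\tau'\sigma'$, where
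$\tau'$ is a limit of powers of $\tau$ and $\sigma'$ fixes $\lambda$. By
continuity, $\sigma(z) = \chi(\sigma)^n \Phi(c(\sigma))$. Let $\Phi^\sigma$ be
the result of applying $\sigma$ to the coefficients of $\Phi$. Replacing
$\sigma$ by $\sigma\tau^b$ in the last formula, we find that
\begin{equation} \label{eq:affine}
\Phi^\sigma(X) = \chi(\sigma)^n\, \Phi(c(\sigma) + \chi(\sigma) X)
\end{equation}
for $X = b\, c(\tau)$. These are infinitely many points in a bounded disc, so
(\ref{eq:affine}) holds identically.

Since $H^1(G', C(1)) = 0$, there is $\beta \in C$ with
$c(\sigma) + \chi(\sigma)\sigma(\beta) = \beta$ for all $\sigma \in G'$.
Differentiating (\ref{eq:affine}) $j$ times and setting $X = \sigma(\beta)$
gives
\[
\sigma(\Phi^{(j)}(\beta)) = \chi(\sigma)^{n+j}\, \Phi^{(j)}(\beta).
\]
As $n + j \neq 0$, Tate's theorem shows that $\Phi^{(j)}(\beta) = 0$ for all
$j \geq 0$. Hence $\Phi = 0$, and $z = \Phi(0) = 0$.
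\end{proof}

\begin{prop} \label{prop:key}
Let $f \in K[\Lambda^-]$, and let $g \in A[1/p]$ satisfy $\ph(g) - g = f$. If
$g$ is fixed by $G_E$ for some Lie extension $E$, then
$f \in (\ph-1)K[\Lambda^-]$.
\end{prop}
\begin{proof}
Suppose the contrary. Write $f = f_0 + \cdots + f_s$ by grouping together the
monomials which are rational powers of one another. We may assume that
$f_0 \notin (\ph-1)K[\Lambda^-]$. Each element of $K[\Lambda^-]$ is fixed by
the Galois group of some Lie extension. After enlarging $E$, we may therefore
change $f_0$ by an element of $(\ph-1)K[\Lambda^-]$, and so arrange that all of
its monomials have valuation in $[-1,-1/p)$. We may also multiply $f$ and $g$
by a power of $p$, so that $f$ has coefficients in $W(k)$.

Choose $\lambda_j \in \Lambda^-$ such that $f_j$ is a polynomial in $\lambda_j$
without constant term. Let $L$ be a finite extension of $K$ containing the
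$\lambda_j^\sharp$, and write $c_j = c_{\lambda_j}$. Let $L_\infty$ be obtained
from $L$ by adjoining all $p$-power roots of $1$ and of the $\lambda_j^\sharp$.
Enlarging $L$ and $E$, we may assume that $E$ contains $L_\infty$ and is Galois
over $L$ with $p$-adic Lie Galois group. By Lemma~\ref{lem:kummer}, we can
choose $\tau, \tau_1, \dots, \tau_s \in N$ such that
\[
c_0(\tau) \neq 0, \qquad c_0(\tau_j) \neq 0, \qquad c_j(\tau_j) = 0
\qquad (j = 1, \dots, s).
\]

\emph{Step 1: differentiating $g$.}
Let $\EE$ be the space of $x \in B$ with the following property: for each
$r>0$ there is a constant $b_r$ such that
\begin{equation} \label{eq:E}
w_r\big( (\sigma_1 - 1) \cdots (\sigma_m - 1) x \big) \geq m\, w_r(\mu) - b_r
\end{equation}
for all $m \geq 1$ and all $\sigma_1, \dots, \sigma_m \in N$. This space is
stable under $G_L$, because $N$ is normal. Since $N$ fixes $\ell$, if
$x \in B$ and $\ell x \in \EE$, then $x \in \EE$. By (\ref{eq:mu}), for
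$\sigma \in N$ the series
\[
\nabla_\sigma = \log \sigma = \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} (\sigma-1)^m
\]
converges on $\EE$ and maps $\EE$ to itself. It commutes with $\ph$ and kills
$\QQ_p$.

For $\sigma \in N$ we have
$(\sigma-1)[\lambda_j^e] = ([\eps]^{e c_j(\sigma)} - 1)[\lambda_j^e]$. The
factor in parentheses is fixed by $N$ and is divisible by $\mu$ in $W(\OO)$.
Thus there is an $a$ such that any product of $m$ operators $\sigma_i - 1$
sends $f$ into $\mu^m [t^{-a}] W(\OO)$. Apply Lemma~\ref{lem:estimate} to
$x = (\sigma_2 - 1)\cdots(\sigma_m-1)g$. It gives $c \in \QQ_p$ with
\[
w_r(x-c) \geq (m-1) w_r(\mu) - 2ar.
\]
As $\sigma_1 - 1$ kills $c$, we conclude that $g \in \EE$. We also have
\begin{equation} \label{eq:nabla}
\nabla_\sigma \big( \ell^i [\lambda_j^e] \big)
= e\, c_j(\sigma)\, \ell^{i+1} [\lambda_j^e].
\end{equation}

\emph{Step 2: constructing an eigenvector.}
Let $V$ be the space of continuous homomorphisms
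$\Gal(E/L_\infty) \to \QQ_p$. Because $E$ is a Lie extension, $V$ has finite
dimension, say $d$. The group $\Gamma = \Gal(L_\infty/L)$ acts continuously on
$V$ by conjugation. In $\Gamma$, the element $\tau$ topologically generates a
copy of $\ZZ_p$, and
\begin{equation} \label{eq:conj}
\sigma \tau \sigma^{-1} = \tau^{\chi(\sigma)} \qquad (\sigma \in \Gamma).
\end{equation}
Hence $\log \tau$ converges on $V$ and is conjugate to $\chi(\sigma)\log\tau$
for every $\sigma$. Since $\chi$ has infinite image, $\log \tau$ is nilpotent
on $V$.

Consider the closed subspace of $B$ consisting of those $x$ such that $x$ is
fixed by $G_E$ and $(\ph-1)x$ is fixed by $G_{L_\infty}$. It is stable under
$G_L$ and contains $g$. By (B2), each such $x$ defines an element
$\sigma \mapsto \sigma(x) - x$ of $V$. The resulting map to $V$ is continuous
and $G_L$-equivariant. It follows that
\[
u_0 = \nabla_\tau^d\, \nabla_{\tau_1} \cdots \nabla_{\tau_s}\, g
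\]
maps to zero in $V$; that is, $u_0$ is fixed by $G_{L_\infty}$.

Put $u = \nabla_\tau u_0$ and $n = s+d+1$. By (\ref{eq:nabla}), the operator
$\nabla_{\tau_j}$ removes the contribution of $f_j$, while none of our
operators kills a monomial of $f_0$. Therefore
\[
(\ph-1)u_0 = \ell^{n-1} f', \qquad (\ph-1)u = \ell^n f'',
\]
where $f'$ and $f''$ are obtained from $f_0$ by multiplying its coefficients by
nonzero elements of $\QQ_p$.

Let $\sigma \in G_L$ fix $\lambda_0$. Then
$\sigma(u_0) - \chi(\sigma)^{n-1} u_0$ is fixed by $\ph$, so it lies in
$\QQ_p$. On elements of $\EE$ fixed by $G_{L_\infty}$, equation
(\ref{eq:conj}) gives $\sigma \nabla_\tau = \chi(\sigma) \nabla_\tau \sigma$.
Hence
\begin{equation} \label{eq:eigen}
\sigma(u) = \chi(\sigma)\, \nabla_\tau (\sigma u_0) = \chi(\sigma)^n u .
\end{equation}

\emph{Step 3: dividing by $\ell$.}
We show by induction that $u$ is divisible by $\ell^j$ for $j = 0, \dots, n$.
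Suppose $u = \ell^j h$ with $h \in B$ and $j<n$. Then $h \in \EE$, and
\[
p^j \ph(h) - h = \ell^{n-j} f''.
\]
The right side is divisible by $\ell$. Setting $z = \theta(h)$, we deduce from
(B4) that
\begin{equation} \label{eq:same}
z = p^{ij}\, \theta(\ph^i h) \qquad \text{for all } i \in \ZZ.
\end{equation}
By (B3) and (\ref{eq:E}), it follows that
\[
\liminf_{m \to \infty} \frac{v((\tau-1)^m z)}{m} \geq w_{p^i}(\mu)
\]
for every $i$. Letting $i \to \infty$ and using (\ref{eq:mu}), we see that $z$
is $\tau$-entire. By (\ref{eq:eigen}), we have
$\sigma(z) = \chi(\sigma)^{n-j} z$ whenever $\sigma$ fixes $\lambda_0$.
Lemma~\ref{lem:entire} now gives $z = 0$. By (\ref{eq:same}) and (B4), $h$ is
divisible by $\ell$, which completes the induction.

Thus $h = u/\ell^n$ lies in $B$ and satisfies $p^n\ph(h) - h = f''$. The
monomials of $f''$ are distinct powers of $\lambda_0$ with valuations in
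$[-1,-1/p)$. This contradicts Lemma~\ref{lem:concave}.
\end{proof}

\section{Algebraic independence} \label{sec:main}

We now pass from sums of length one to sums of any length, by collecting them
into a noncommutative generating series. The resulting Galois representation is
a Magnus expansion of the kind used by Abrashkin \cite{abr}.

\begin{theorem} \label{thm:main}
Let $\Lambda$ be a group of algebraic monomials, let $(f_i)_{i \in I}$ be an
alphabet, and let $(S_w)$ be any system of multiple sums for it. Then for every
Lie extension $E$, the following hold.
\begin{enumerate}
\item The numbers $s_w$, for all words $w$, are linearly independent over
$\widehat{E}$.
\item The numbers $s_w$, for all Lyndon words $w$, are algebraically
independent over $\widehat{E}$.
\end{enumerate}
\end{theorem}
\begin{proof}
A relation involves only finitely many words. We may thus assume that $I$ is
finite, and consider only words of length at most some $n \geq 1$. After
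enlarging $E$, we may assume that $G_E$ fixes each $f_i$.

Let $T$ be the algebra of polynomials over $\QQ_p$ in noncommuting variables
$X_i$, modulo the terms of degree greater than $n$. Write $X_w$ for the
monomial attached to a word $w$, and put
\[
U = \sum_w S_w X_w \in A[1/p] \otimes_{\QQ_p} T.
\]
This element is invertible, and (\ref{eq:rec}) says that
$\ph(U) = (1 + \sum f_i X_i)\,U$. For $\sigma \in G_E$, the element $\sigma(U)$
satisfies the same equation. Hence $\rho(\sigma) = U^{-1}\sigma(U)$ is fixed by
$\ph$, and so lies in $T$. The map $\rho$ is a homomorphism from $G_E$ to the
group of elements of $T$ with constant term $1$.

The coefficient of $X_i$ in $\rho(\sigma)$ is
$\psi_i(\sigma) = \sigma(S_i) - S_i$. Suppose $\sum c_i \psi_i = 0$ with
$c_i \in \QQ_p$. Then $\sum c_i S_i$ is fixed by $G_E$, so
$\sum c_i f_i \in (\ph-1)K[\Lambda^-]$ by Proposition~\ref{prop:key}. By the
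definition of an alphabet, all $c_i$ vanish. Thus the linear terms of the
$\rho(\sigma)$ span the degree one part of $T$.

Put $u = \theta(U) = \sum s_w X_w$, so that $\sigma(u) = u\rho(\sigma)$. Let
$P$ be a polynomial over $\widehat{E}$ in the coordinates of $C \otimes T$, and
suppose $P(u) = 0$. Applying $\sigma$ gives
\begin{equation} \label{eq:orbit}
P(u\rho(\sigma)) = 0 \qquad \text{for all } \sigma \in G_E.
\end{equation}

The $\QQ_p$-span of $\rho(G_E)$ is a subalgebra of $T$. For each $i$ it
contains an element of the form $X_i + (\text{higher degree})$, so it is all of
$T$. If $P$ is linear, then (\ref{eq:orbit}) forces $P=0$. This proves the
first assertion.

For the second, let $\mathbf{G}$ be the Zariski closure of $\rho(G_E)$. By
(\ref{eq:orbit}), $P$ vanishes on the smooth variety $u\mathbf{G}_C$. The group
$\mathbf{G}$ is unipotent in characteristic zero, so its Lie algebra contains
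every $\log\rho(\sigma)$. It therefore contains elements
$Y_i = X_i + (\text{higher degree})$ for $i \in I$.

For a Lyndon word $w$, let $Y_w$ be the standard bracketing of $w$, evaluated
at the $Y_i$. By \cite[Theorem~5.1]{reut}, the standard bracketing of $w$
equals $w$ plus a combination of larger words of the same length. Hence
\[
u Y_w = X_w + (\text{larger words of the same length}) + (\text{longer words}).
\]
The elements $uY_w$ are tangent to $u\mathbf{G}_C$ at $u$. By this
triangularity, the projection from $u\mathbf{G}_C$ to the coordinates indexed
by Lyndon words has surjective differential at $u$, and so it is dominant. If
$P$ involves only these coordinates, then $P=0$.
\end{proof}

The words of length one already give an analogue of the
Lindemann--Weierstrass theorem.

\begin{cor} \label{cor:lw}
Let $\alpha_1, \dots, \alpha_n \in \Kbar^\times$ have negative valuation.
Suppose that the group they generate is torsion-free and meets $[k^\times]$
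trivially, and that $\alpha_i \neq \alpha_j^{p^m}$ for $i \neq j$ and
$m \geq 0$. Choose compatible roots of a basis of this group, and use them to
define the roots of the $\alpha_i$. Then the numbers
\[
\sum_{j \geq 1} \alpha_1^{1/p^j}, \quad \dots, \quad \sum_{j \geq 1} \alpha_n^{1/p^j}
\]
are algebraically independent over the completion of every Lie extension.
\end{cor}
\begin{proof}
The chosen roots generate a group of algebraic monomials. In it the $\alpha_i$
define monomials in distinct orbits, which form an alphabet.
\end{proof}

The hypotheses hold for the rational numbers $n/p$ mentioned in the
introduction. For a complete alphabet, Theorem~\ref{thm:main} accounts for all
relations.

\begin{theorem} \label{thm:lift}
For any group of algebraic monomials, the kernel of $\theta: \MM \to C$ is
generated by the kernel of $\theta: R \to \Kbar$. For any complete alphabet,
$\theta(\MM)$ is the polynomial ring over the field
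$\theta(R) \subseteq \Kbar$ on the $s_w$ with $w$ a Lyndon word.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:span}, an element of $\MM$ is a finite sum
$\sum b_w S_w$ with $b_w \in R$. The $\theta(b_w)$ lie in a finite extension of
$K$. If $\sum \theta(b_w) s_w = 0$, then each $\theta(b_w)$ vanishes by the
first part of Theorem~\ref{thm:main}. The second assertion follows in the same
way from the second part.
\end{proof}

In other words, a polynomial relation among multiple sums can always be
verified by expanding it with the rules in the proof of
Proposition~\ref{prop:span}, and checking that finitely many algebraic numbers
are zero.

We finally return to shadows. Take $k = \Fpbar$, so that $C = \CC_p$, and take
$\Lambda = t^\QQ$. Put $\PP = \theta(\MM)$. By Theorem~\ref{thm:lift}, this is
a polynomial ring over
\[
K(p^\QQ) = \bigcup_n K(p^{1/n}).
\]

We need two results of Kedlaya, in the form recorded in
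\cite[Section~2]{wy3}. The first is \cite[Theorem~15]{ked1}; see also
\cite[Theorem~11.11]{ked3}. If $\sum x_i t^i$ is algebraic over $\Fpbar((t))$,
then there are positive integers $a,b,c,M,N$ such that its support consists of
numbers
\begin{equation} \label{eq:digits}
i = \frac{1}{a}\Big( m - \sum_{j \geq 1} d_j p^{-j} \Big),
\quad m \in \ZZ,\ m \geq -b,\quad
d_j \in \{0, \dots, p-1\},\quad \sum d_j \leq c.
\end{equation}
Moreover, $x_i$ is unchanged when $N$ zeros are inserted into a run of at least
$M$ zeros among the $d_j$. The second result is that $\CC_p$ is the closure of
the set of shadows \cite[Theorem~13.4]{ked3}.

\begin{theorem} \label{thm:shadow}
The polynomial ring $\PP$ is dense in $\CC_p$. It contains every shadow, and
every element of $\CC_p$ with bounded support. Any finitely many elements of
$\PP$ have the same transcendence degree over $K$ as over the completion of any
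Lie extension. This degree is the rank of their Jacobian matrix with respect to
the generators $s_w$.
\end{theorem}
\begin{proof}
Let $\sum x_i t^i$ be algebraic, with $a,b,c,M,N$ as above. Call two digit
strings $(d_j)$ of digit sum at most $c$ equivalent if they have the same
nonzero digits in the same order, and if the runs of zeros preceding
corresponding digits either have equal lengths, or have lengths which are at
least $M$ and congruent modulo $N$. There are finitely many classes $D$, and
$x_i$ depends only on $m$ and $D$; call it $x_{m,D}$. Put
\[
T_D = \sum_{(d_j) \in D} t^{-\frac{1}{a}\sum d_j p^{-j}}.
\]

We claim that $T_D \in \MM$, and argue by induction on the number of nonzero
digits. If there are none, then $T_D = 1$. Otherwise, let $d$ be the first
nonzero digit, let $e$ be its earliest possible position, and let $D'$ be the
class of the string following it. The element
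$y = \ph^{-e}(t^{-d/a} T_{D'})$ lies in $\MM$ by induction. Either $T_D = y$,
or $T_D = \sum_{j \geq 0} \ph^{-Nj}(y)$. In the second case,
$(\ph^N - 1)T_D = \ph^N(y)$. For $\zeta \in \FF_{p^N}$ we then have
\[
(\ph-1) \sum_{j=0}^{N-1} [\zeta^{p^j}]\, \ph^j(T_D) = [\zeta]\, \ph^N(y) \in \MM.
\]
By Lemma~\ref{lem:solve}, the sum on the left lies in $A$, and hence in $\MM$.
As $\zeta$ runs through a basis of $\FF_{p^N}$ over $\FF_p$, the matrix
$([\zeta^{p^j}])$ is invertible. Thus $T_D \in \MM$, proving the claim.

Grouping terms, we obtain
\begin{equation} \label{eq:shadow}
\sum_i [x_i] p^i = \sum_D \Big( \sum_{m \geq -b} [x_{m,D}]\, p^{m/a} \Big)
\theta(T_D).
\end{equation}
The inner sums converge in $K(p^{1/a})$, so the shadow lies in $\PP$. Since the
shadows are dense, so is $\PP$.

Now let $z \in \CC_p$ have support bounded above by an integer $q$. Choose a
shadow $z'$ with $v(z - z') > q$. Then $z$ is the sum of the terms of $z'$ with
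exponent at most $q$. By (\ref{eq:digits}), this sum is obtained from
(\ref{eq:shadow}) by restricting to $m \leq aq$. Hence $z \in \PP$.

Finally, finitely many elements of $\PP$ are polynomials in the generators
$s_w$ with coefficients in some $K(p^{1/n})$. Adjoining $p^{1/n}$ to the base
field does not change transcendence degrees. The last assertion therefore
follows from Theorem~\ref{thm:main} and the Jacobian criterion in
characteristic zero.
\end{proof}

\begin{cor} \label{cor:wy}
Let $z$ be a shadow, or an element of $\CC_p$ with bounded support. If $z$ is
algebraic over the completion of some Lie extension, then $z \in K(p^{1/n})$
for some $n$. In the case of bounded support, the support is then finite.
\end{cor}
\begin{proof}
The Jacobian matrix of $z$ has rank zero, so $z$ is a constant polynomial.
Elements of $K(p^{1/n})$ are supported on $\frac{1}{n}\ZZ$.
\end{proof}

For $z$ algebraic over $\QQ_p$, this corollary is due to Wang and Yuan
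\cite{wy3}, who deduce it from their theorem on order types. We do not recover
that theorem, which concerns series that need not lie in $\PP$. On the other
hand, the corollary applies to transcendental numbers as well. For example, no
Hodge--Tate period of a representation of $G_K$ has bounded infinite support.

We note two limitations. The ring $\PP$ contains no algebraic numbers outside
$K(p^\QQ)$, so our results do not give the criterion for recognizing $\Kbar$
inside $C$ which is asked for in \cite{ked2}. Also, we have treated only
triangular Frobenius equations. For a general invertible matrix over $W(k)((t))$
the monodromy group need not be unipotent, and an analogue of
Theorem~\ref{thm:main} would require a nonabelian version of
Proposition~\ref{prop:key}.

\end{document}
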